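\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Geodesics in Baumslag-Solitar groups]
{The complexity of computing geodesics in Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of computing geodesics in every Baumslag-Solitar group $BS(p,q)$ with its standard generators. If one of $p,q$ divides the other, geodesics can be computed in linear time. Otherwise the bounded geodesic length problem is NP-complete and the set of geodesic words is coNP-complete. In the first case every finite generating set admits a polynomial-time algorithm. In the second case some finite generating set does, so the complexity depends on the generators unless $\mathrm P=\mathrm{NP}$.
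\end{abstract}

\maketitle

\section{Introduction}

Miasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV} studied three problems for a group with a fixed finite generating set. Given a word in the generators,
\begin{itemize}
\item the {\em geodesic problem} asks for a shortest word for the same element,
\item the {\em geodesic length problem} asks for the length of such a word, and
\item the {\em bounded geodesic length problem} asks whether this length is at most a given integer.
\end{itemize}
They found the last to be NP-complete in free metabelian groups. Elder and Rechnitzer \cite{ER} showed that the three problems always reduce to one another in polynomial time.

Here we settle their complexity for the groups
\[BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle,\]
where $p,q$ are any fixed nonzero integers.

\begin{thm}\label{thm:linear}
If one of $p,q$ divides the other, then a word of length $n$ in $a^{\pm1},t^{\pm1}$ can be converted to a geodesic in $O(n)$ time and $O(n\log n)$ space.
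\end{thm}

\begin{thm}\label{thm:hard}
If neither of $p,q$ divides the other, then for the generators $a,t$ the bounded geodesic length problem is NP-complete and the set of geodesic words is coNP-complete. For each fixed $0<\delta<1$ it is NP-hard to distinguish geodesics of length $n$ from words of length $n$ whose geodesic length is at most $n-n^{1-\delta}$.
\end{thm}

One would like this division into easy and hard groups to hold for all finite generating sets. Polynomial time does extend to all of them, but hardness does not, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{thm:gens}
The geodesic problem for $BS(p,q)$ is solvable in polynomial time
\begin{enumerate}
\item for every finite generating set, if one of $p,q$ divides the other;
\item for the generating set $\{a\}\cup\{a^ita^j: 0\le i<|q|,\ 0\le j<|p|\}$, for all $p,q$.
\end{enumerate}
\end{thm}

Elder \cite{Elder}, building on an unpublished procedure of Miller, proved Theorem~\ref{thm:linear} for $p=1$ and $q\ge2$. Diekert and Laun \cite{DL} gave a quadratic-time algorithm for $1\le p<q$ with $p\mid q$. For general $p,q$ they dealt with powers of $a$ and with the elements they call hills. Elder and Rechnitzer \cite[Open Question 2]{ER} asked whether the non-solvable groups $BS(p,q)$ admit a polynomial-time solution to any of five problems: the three above, and two which ask how the length of a geodesic changes when a letter is appended. A solution to either of those two, applied to successive prefixes, recognises geodesics. So Theorems \ref{thm:linear} and \ref{thm:hard} answer the question for all five problems, assuming $\mathrm P\ne\mathrm{NP}$.

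As in \cite{Elder}, linear time refers to a random access machine. Its registers hold $O(\log n)$ bits. Memory access, addition, comparison, and multiplication or division by a constant take unit time. Space is measured in bits.

\section{Preliminaries}

Let $G=BS(p,q)$ and $\lambda=q/p$. Until Section \ref{sec:gens} we assume $1\le p\le q$, which Section \ref{sec:signs} justifies. Equality in $G$ is written $=_G$. A word $w$ has $\ell(w)$ letters and geodesic length $|w|$. In a word
\begin{equation}\label{eq:word}
w=a^{\alpha_0}t^{\epsilon_1}a^{\alpha_1}\cdots t^{\epsilon_k}a^{\alpha_k}\qquad(\epsilon_i=\pm1)
\end{equation}
we call $0,\dots,k$ the {\em positions}. Position $i$ has {\em exponent} $\alpha_i$ and {\em level} $\epsilon_1+\dots+\epsilon_i$.

A {\em pinch} is a subword $ta^{py}t^{-1}$ or $t^{-1}a^{qy}t$, and a word without pinches is {\em reduced}. By Britton's lemma \cite{LS}, a reduced word representing an element of $\langle a\rangle$ contains no $t^{\pm1}$. Removing pinches with exponents written in binary therefore solves the word problem in polynomial time. The cosets $g\langle a\rangle$ are the vertices of the Bass--Serre tree \cite{Serre}. Every word traces a walk in this tree, which has no backtracking exactly when the word is reduced.

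A {\em tower} of {\em height} $r$ is a word $a^{\nu_0}ta^{\nu_1}\cdots ta^{\nu_r}t^{-r}$ in which each subword $a^{\nu_j}t\cdots ta^{\nu_r}t^{j-r}$ with $j\ge1$ represents an element of $\langle a^p\rangle$. We denote it by $(\nu_0,\dots,\nu_r)$. It represents $a^z$ with $z=\sum\nu_j\lambda^j$.

The next three lemmas are known in substance (see \cite{DL}), and we prove them in the form we need.

\begin{lem}[Towers]\label{lem:tower}
Every $a^z$ has a geodesic which is a tower. We have $|a^z|\ge\min(|z|,p)$ and $|z|\le(2q)^{|a^z|}$. If $p<q$ then $|a^z|=O(\log(|z|+2))$.
\end{lem}

\begin{proof}
By Britton's lemma, a word for $a^z$ is built from powers of $a$ by three operations: concatenation, $X\mapsto tXt^{-1}$ for $X\in\langle a^p\rangle$, and $X\mapsto t^{-1}Xt$ for $X\in\langle a^q\rangle$. On towers these can be carried out with no extra letters, as follows. For the first, add entry by entry. For the second, prepend $0$. For the third we have $q\mid\nu_0$, and we take $(\nu_0/\lambda+\nu_1,\nu_2,\dots,\nu_r)$, with $\nu_1=0$ if $r=0$.

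The top entry of a geodesic tower of positive height is a nonzero multiple of $p$, which gives the first inequality. The second follows from $z=\sum\nu_j\lambda^j$. For the last claim, take $z\ge0$ and iterate $a^{\nu+qy}=_Ga^\nu ta^{py}t^{-1}$ with $0\le\nu<q$.
\end{proof}

A {\em run} of the word \eqref{eq:word} assigns to each position an integer {\em payment} $\beta_i$ and two integer {\em states}, $c_i$ on arrival and $c_i'$ on departure. We require
\[c_0=c_k'=0,\qquad c_i'=c_i+\alpha_i-\beta_i,\]
and that for $1\le i\le k$ there is an integer $y_i$ with
\begin{equation}\label{eq:edge}
(c_{i-1}',c_i)=\begin{cases}(qy_i,py_i)&\text{if }\epsilon_i=1,\\(py_i,qy_i)&\text{if }\epsilon_i=-1.\end{cases}
\end{equation}

\begin{lem}[Runs]\label{lem:run}
If $w$ is reduced, it has a run with $|w|=k+\sum|a^{\beta_i}|$, in which $|a^{\beta_i}|=|\beta_i|$ whenever $\epsilon_i=-1$ or $\epsilon_{i+1}=1$.
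\end{lem}

\begin{proof}
A geodesic $v$ for $w$ must cross the $k$ tree edges traced by $w$. Cutting at the last crossing of each gives $v=v_0t^{\epsilon_1}v_1\cdots t^{\epsilon_k}v_k$. Each $v_i$ traces a closed walk, so is a geodesic for some $a^{\beta_i}$. Corresponding prefixes $v',w'$ of $v,w$ lie in the same coset, so $w'=_Gv'a^c$ for some $c$. These integers $c$ are the states, and \eqref{eq:edge} follows from $a^{c'_{i-1}}t^{\epsilon_i}=_Gt^{\epsilon_i}a^{c_i}$.

Suppose $|a^{\beta_i}|<|\beta_i|$. By Lemma \ref{lem:tower} we may choose $v_i$ to end with $t^{-1}$. By inverting a tower for $a^{-\beta_i}$ we may instead choose it to begin with $t$. A geodesic is freely reduced, so $\epsilon_{i+1}\neq1$ and $\epsilon_i\ne-1$.
\end{proof}

\begin{lem}[Commutation]\label{lem:comm}
If $p\mid q$, then $a^p$ commutes with every word that ends at level $0$ and never rises above level $0$.
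\end{lem}

\begin{proof}
Push $a^p$ through the word. At level $-j$ it has become $a^{p\lambda^j}$.
\end{proof}

\section{Signs of $p$ and $q$}\label{sec:signs}

Negating both $p$ and $q$ does not change the group, and replacing $t$ by $t^{-1}$ interchanges $p$ and $q$. Now consider the involution on words that inverts every letter $a^{\pm1}$ lying at an odd level. It turns the insertion of a cancelling pair, or of $ta^{\pm p}t^{-1}a^{\mp q}$, into the insertion of a word that is trivial in $BS(p,-q)$. Hence two words are equal in $BS(p,q)$ if and only if their images are equal in $BS(p,-q)$.

These maps preserve length and pinches, and take linear time. So it suffices to prove Theorems \ref{thm:linear} and \ref{thm:hard} for $1\le p\le q$.

\section{Algorithm part one}

In this section and the next, $\lambda$ is an integer. A list $(\nu_0,\dots,\nu_r)$ is then a tower precisely when $p\mid\nu_j$ for all $j\ge1$, and it represents $a^z$ with $z\equiv\nu_0\pmod q$. This lets us reduce a word without writing down large exponents.

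\begin{prop}\label{prop:one}
A word of length $n$ can be converted, in linear time and $O(n\log n)$ space, to an equal word $u=X_0t^{\epsilon_1}X_1\cdots t^{\epsilon_k}X_k$ such that
\begin{itemize}
\item $\ell(u)\le n$,
\item each $X_i$ is a tower, and
\item the word $w$ obtained by replacing each $X_i$ with the power of $a$ it represents is reduced.
\end{itemize}
\end{prop}

\begin{proof}
Keep such a word for the prefix read so far on a stack, with each tower stored as a linked list. On reading $a^{\pm1}$, adjust the first entry of the last tower. On reading $t^{\epsilon}$, use this entry and the previous $t$-letter to test whether a pinch is created. If not, push $t^\epsilon$ and the tower $(0)$. If so, apply the second or third operation from the proof of Lemma \ref{lem:tower}, and add the result to the preceding tower.

Only the addition takes more than constant time. To add two lists, walk along both until one ends, and link on the rest of the other. The time is proportional to the number of list cells destroyed. Each input letter creates at most one cell, so the total is $O(n)$. All entries have absolute value at most $n$.
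\end{proof}

\section{Algorithm part two}

\begin{prop}\label{prop:two}
From the output of part one, a geodesic for $w$ containing at most one pinch can be computed in linear time and $O(n\log n)$ space.
\end{prop}

As in \cite{DL}, we single out a highest position of $w$. We then find that the cost functions for the lower parts of the word are convex, and that a bounded number of integers records all we need about each of them.

\subsection*{Step 1: A tree of classes}
Put two positions of $w$ in the same {\em class} if they have the same level and no position between them is higher. The positions of greatest level form one class $C_0$. Fix $i_0\in C_0$. Any other class $C$ is joined to the next level up by one or two $t$-letters. These lead to a single class, the {\em parent} of $C$.

This tree is built in one scan, using an array that holds the latest class at each level. A step down opens a new class. A step up rejoins the latest class at that level, or opens one if there is none. Add $n$ extra positions $k+1,\dots,k+n$, and make $C_j=\{k+j\}$ the parent of $C_{j-1}$ for $1\le j\le n$.

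Let $\beta=(\beta_0,\dots,\beta_{k+n})$ be an integer vector whose extra entries are multiples of $p$. Let $r=r(\beta)\ge0$ be least such that $\beta_{k+j}=0$ for all $j>r$. Define $w(\beta)$ to be $a^{\beta_0}t^{\epsilon_1}\cdots t^{\epsilon_k}a^{\beta_k}$ with $a^{\beta_{i_0}}$ replaced by the tower $(\beta_{i_0},\beta_{k+1},\dots,\beta_{k+r})$. Its length is $k+2r(\beta)+\sum|\beta_i|$.

Write $\alpha\sim\beta$ if $\alpha_i\equiv\beta_i\pmod p$ for all $i$ and there are integer {\em flows} $\kappa_C$, with $\kappa_{C_n}=0$, such that for every class $C$
\begin{equation}\label{eq:flow}
\sum_{i\in C}(\alpha_i-\beta_i)=q\kappa_C-p\sum_{D\text{ a child of }C}\kappa_D.
\end{equation}
This is the equivalence relation generated by two moves. One transfers $p$ between two positions of a class. The other subtracts $q$ in a class and adds $p$ in its parent. By Lemma \ref{lem:comm} and the defining relation, $\alpha\sim\beta$ implies $w(\alpha)=_Gw(\beta)$.

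Pad the exponent vector of $w$ and the payment vector of any run with zeros. These two vectors are equivalent. To see this, sum $c_i'-c_i=\alpha_i-\beta_i$ over each class, and take $\kappa_C=\sum\epsilon_iy_i$ over the $t$-letters joining $C$ to its parent.

\subsection*{Step 2: Spreading the towers}
To {\em spread} a tower $(\nu_0,\dots,\nu_r)$ at a position of $C$, leave $\nu_0$ there and add each $\nu_j$, $j\ge1$, at some position of the $j$th ancestor of $C$. Since $p\mid\nu_j$, this is a composite of the moves above. Spreading the towers of $u$ takes linear time. It gives a vector $\alpha$, equivalent to the exponent vector of $w$, with $\sum|\alpha_i|\le n$. We claim that
\begin{equation}\label{eq:min}
|w|=k+\min_{\beta\sim\alpha}\Bigl(2r(\beta)+\sum|\beta_i|\Bigr).
\end{equation}
Step 1 gives $\le$. For $\ge$, take the run of Lemma \ref{lem:run}, choose a geodesic tower for each payment, and spread these towers. For the resulting $\beta$, the sum $\sum|\beta_i|$ is at most the number of $a$-letters in the towers, and $r(\beta)$ is at most their greatest height.

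A minimiser in \eqref{eq:min} has $\sum|\beta_i|\le n$. By \eqref{eq:flow} and induction, $q|\kappa_C|$ is at most the sum of $|\alpha_i-\beta_i|$ over $C$ and its descendants. So the flows of a minimiser satisfy $|\kappa_C|\le2n$.

\subsection*{Step 3: Convex cost functions}
Let $F_C(\kappa)$ be the least value of $\sum|\beta_i|$ over the positions of $C$ and its descendants, subject to the congruences, to \eqref{eq:flow} for these classes, and to $\kappa_C=\kappa$. Substituting $\beta_i=\alpha_i-pz_i$ gives
\[F_C(\kappa)=E_C(\lambda\kappa),\qquad E_C(z)=\min\Bigl\{\sum_f f(z_f):\sum_f z_f=z\Bigr\}.\]
Here $f$ runs over the functions $\phi_i(z)=|\alpha_i-pz|$ for $i\in C$, and the functions $F_D$ for the children $D$ of $C$. We compute $E_C$ by the standard method of merging slopes.

Call $f:\Z\to\Z$ {\em admissible} if $f(z+1)-f(z)$ is non-decreasing, is at most $-p$ for $z\ll0$, and is at least $p$ for $z\gg0$. For each of the $2p$ numbers $s\in\frac12+\Z$ with $|s|<p$, the function $f(z)-sz$ then has a unique minimiser $m_f(s)$. We store only the integers $m_f(s)$ and $f(m_f(s))$. Each $\phi_i$ is admissible, and its data take constant time to compute.

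Suppose the $F_D$ are admissible, and put $m(s)=\sum_fm_f(s)$. For an integer $j$ with $|j|<p$, the minimisers of $f(z)-jz$ form the interval $[m_f(j-\frac12),m_f(j+\frac12)]$. So for $m(j-\frac12)\le z\le m(j+\frac12)$, any choice of $z_f$ in these intervals with sum $z$ is optimal, and $E_C$ has slope $j$ on this range.

Next, $m_f(p-\frac12)$ minimises $f(z)-pz$, and when $f=\phi_i$ so does every larger integer. So for $z\ge m(p-\frac12)$ it is optimal to start from $z_f=m_f(p-\frac12)$ and give the surplus to one $\phi_i$. Thus $E_C$ has slope $p$ there. Likewise it has slope $-p$ for $z\le m(\frac12-p)$.

Hence $E_C$ and $F_C$ are admissible. Once the $2p$ breakpoints $m(s)$ and their values $\sum_ff(m_f(s))$ are known, both functions can be evaluated in constant time. Extend $E_C$ linearly between integers. The convex function $E_C(z)-sz/\lambda$ is minimised at a breakpoint, so $m_{F_C}(s)$ is one of the at most $4p$ integers $\lfloor m(s')/\lambda\rfloor$, $\lceil m(s')/\lambda\rceil$.

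Working up the tree, each class takes time proportional to its number of positions and children, which is $O(n)$ in total. All breakpoints are $O(n)$, since $|m_{\phi_i}(s)|\le|\alpha_i|+1$. So are their values, since $E_C(0)\le n$ and the slopes are bounded.

\subsection*{Step 4: Choosing the height}
By \eqref{eq:flow}, the condition $r(\beta)\le r$ says that $\kappa_{C_j}=\kappa_j^*$ for $r\le j\le n$, where
\[\kappa_n^*=0,\qquad\kappa_{j-1}^*=\lambda\kappa_j^*-\alpha_{k+j}/p.\]
Compute $\kappa_n^*,\dots,\kappa_0^*$ in turn, stopping if one exceeds $2n$ in absolute value. By Step 2, stopping loses no minimiser. Among the values of $r$ reached, choose one that minimises $2r+F_{C_r}(\kappa_r^*)$.

Now descend the tree from $C_r$. At each class, split $\lambda\kappa_C$ greedily among the $z_f$ as described in Step 3. In linear time this produces a minimiser $\beta$ of \eqref{eq:min}, and we output $w(\beta)$.

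If its tower is replaced by a power of $a$, the output has the same number of $t$-letters as the reduced word $w$, so is reduced. As $i_0$ has greatest level, the only possible pinch is at the top of the tower. This proves Proposition \ref{prop:two} and Theorem \ref{thm:linear}.

\section{Reduction part one}

In this section and the next, $p\nmid q$. Write $p=dP$ and $q=dQ$ with $d=\gcd(p,q)$, so that $2\le P<Q$ and $\lambda=Q/P$. We first prove hardness for a problem about expansions in base $\lambda$.

A {\em string} is a finitely supported integer sequence $s=(s_h)_{h\in\Z}$, whose {\em digits} we list by increasing {\em level} $h$. Its {\em norm} is $\|s\|=\sum|s_h|$ and its {\em value} is $s(\lambda)=\sum s_h\lambda^h$. Its {\em weight} $\wt(s)$ is the least norm of a string with the same value. A family of strings $\beta^1,\dots,\beta^m$ is a {\em translate} of $\alpha^1,\dots,\alpha^m$ if $\beta^j(\lambda)-\alpha^j(\lambda)$ does not depend on $j$. The norm of a family is the sum of the norms of its members.

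\begin{prop}\label{prop:strings}
Given a nonempty graph $\Gamma$ and an independent set $I$, one can compute in polynomial time an integer $N$ and a nonzero family $\alpha^1,\dots,\alpha^m$ supported in $[1,N]$, all in unary, such that
\begin{enumerate}
\item if $I$ has maximum size, then no translate has smaller norm;
\item otherwise, some translate supported in $[1,N]$ has smaller norm.
\end{enumerate}
\end{prop}

Let the vertices be $1,\dots,n$, and put $L=2P+4$ and $N=nL+1$. {\em Cell} $k$ is the pair of levels $kL,kL+1$. A string $x$ is {\em binary} if it has digits $(u_k,v_k)\in\{0,1\}^2$ in cell $k$ for $1\le k\le n$, and zeros elsewhere. It is {\em balanced} if also $v_k=1-u_k$ for all $k$. Balanced strings correspond to vertex sets $\{k:u_k=1\}$.

We will choose strings $\sigma^j$, called {\em tests}, so that $\sum_j\wt(\sigma^j+x)$ is minimised at the maximum independent sets.

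By Gauss's lemma, an integer Laurent polynomial vanishing at $\lambda$ is a multiple of $PX-Q$. So the strings with the same value as $s$ are those with digits
\[s_h+P\kappa_h-Q\kappa_{h+1},\]
where $\kappa$ is a finitely supported sequence of integer {\em carries}.

\subsection*{Step 1: Forcing binary strings}
Let $\chi$ have $(1,1)$ in every cell. We claim that every other string with its value has larger norm. Let $\kappa_{i+1},\dots,\kappa_j$ be a maximal block of nonzero carries. Then
\begin{align*}
\sum_{h=i}^j|P\kappa_h-Q\kappa_{h+1}|&\ge\sum_{h=i}^{j-1}\bigl(Q|\kappa_{h+1}|-P|\kappa_h|\bigr)+P|\kappa_j|\\
&=(Q-P)\sum_{h=i+1}^j|\kappa_h|+2P|\kappa_j|\ \ge\ j-i+4.
\end{align*}
The norm of $\chi$ on $[i,j]$ is at most $2+2(j-i)/L$, which is less than half of this. So the carries strictly increase the norm on $[i,j]$. Different blocks give disjoint intervals, and the claim follows.

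The sum of least-norm strings for $x$ and $\chi-x$ has the value of $\chi$. Therefore
\[\wt(x)+\wt(x-\chi)\ge2n,\]
with equality if and only if $x$ has the value of a binary string. The first group of tests consists of $0$ and $-\chi$.

\subsection*{Step 2: Rules for computing weights}
Put
\[A=\lfloor Q/2\rfloor,\quad B=\lfloor P/2\rfloor,\quad S=\lfloor(Q-P)/2\rfloor,\quad\tau=Q-2A,\quad\eta=Q-P-2S.\]
Exactly two of $P$, $Q$, $Q-P$ are odd, so $A+B+S+1=Q$. Also $\tau+\eta$ is $2$ if $P$ is even and $1$ if $P$ is odd.

For a string $s$, let $f_h(\kappa)$ be the least value of $\sum_{l<h}|s_l+P\kappa_l-Q\kappa_{l+1}|$ over carries with $\kappa_h=\kappa$. {\em Reading} the digit $s_h$ replaces $f_h$ by
\begin{equation}\label{eq:read}
f_{h+1}(\kappa')=\min_\kappa\bigl(f_h(\kappa)+|s_h+P\kappa-Q\kappa'|\bigr).
\end{equation}
Say that $f$ is {\em settled at} $F$ if $f(0)=F$ and $f(\kappa)\ge F+P|\kappa|$ for all $\kappa$. The minimum in \eqref{eq:read} is then attained at $\kappa=0$, and reading a zero leaves $f$ settled at $F$. Below the support of $s$, the function is settled at $0$, by telescoping as in Step 1. If it is settled at $F$ above the support, then $\wt(s)=F$.

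Say that $f$ has {\em labels} $(F_0,F_1)$ if $f(0)=F_0$, $f(1)=F_1$, and for all $\kappa\ge0$
\[f(-\kappa)\ge F_0+P\kappa,\qquad f(1+\kappa)\ge F_1+P\kappa.\]
The minimum in \eqref{eq:read} is then attained at $\kappa\in\{0,1\}$. The labels correspond to the two distances that Elder \cite{Elder} tracks up a sheet of the Cayley graph. We will use their difference to pass information between distant cells.

\begin{lem}\label{lem:rules}
There is a constant $\theta\in\{1,2\}$ for which the following rules hold.
\begin{enumerate}
\item[(R1)] If $f$ is settled at $F$, then reading $s\in[0,Q]$ gives labels $(F+s,\,F+Q-s)$.
\item[(R2)] If $f$ has labels $(F_0,F_1)$ with $|F_0-F_1|\le P$, then reading $s\in[0,Q-P]$ gives labels $(F_0+s,\,F_1+Q-P-s)$.
\item[(R3)] If $f$ has labels $(F_0,F_1)$, then reading $s\in[-P,0]$ followed by $2P$ zeros leaves it settled at $\min(F_0-s,\,F_1+P+s)$.
\item[(R4)] If $f$ is settled at $F$ and $u\in\{0,1\}$, then reading $(u,A+1-u)$ gives labels $(F+A+1,\,F+Q-A-1+\theta u)$.
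\end{enumerate}
\end{lem}

\begin{proof}
(R1) The new function is $F+|s-Q\kappa'|$.

(R2) Both $s$ and $s+P$ lie in $[0,Q]$, so the new function increases by $Q$ with each step away from $\{0,1\}$. Its values at $0$ and $1$ are $s+\min(F_0,F_1+P)$ and $Q-P-s+\min(F_0+P,F_1)$.

(R3) Let $F$ be the stated minimum. As $|s|,|s+P|\le P$, after reading $s$ we have
\[f(0)=F,\qquad f(\kappa)\ge F+Q|\kappa|-D\quad\text{for all }\kappa,\]
with $D=2P$. Suppose this holds with $1\le D\le2P$, and read a zero. The term $\kappa=0$ in \eqref{eq:read} is $F+Q|\kappa'|$. A term with $\kappa\ne0$ is at least
\[F+(Q-P)|\kappa|-D+Q|\kappa'|\ge F+Q|\kappa'|-(D-1),\]
and for $\kappa'=0$ it is at least $F+Q+P-D>F$. So each zero lowers $D$ by one.

(R4) For $u=0$ use (R1). For $u=1$ the new function is
\[F+\min\bigl(1+|A-Q\kappa'|,\ Q-1+|A+P-Q\kappa'|\bigr).\]
The second entry is at least the first minus $1$, and is the larger at $\kappa'=0$. This gives the stated values at $0$ and $1$, with $\theta$ depending only on $P,Q$. The required inequalities follow from $Q\kappa-1\ge P\kappa$ for $\kappa\ge1$.
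\end{proof}

Consecutive cells are separated by $2P+2$ levels. Suppose $f$ is settled, and we read one of $(0,0)$, $(0,1)$, $(1,0)$, $(1,-1)$ followed by $2P+2$ zeros. By (R1), (R3) and $P+Q\ge5$, the function is settled again, and its value has grown by the norm of the pair. By symmetry the same holds for $(-1,1)$.

\subsection*{Step 3: Forcing balanced strings}
The second group consists of two tests, for $\iota=0$ and $\iota=\eta$, having $(A,\iota-B-1)$ in every cell and zeros elsewhere. If $\eta=0$ we use the same test twice. Add a binary string $x$ to one of them. The first digit of each cell lies in $[0,Q]$ and the second in $[-P,0]$. By (R1) and (R3), cell $k$ contributes $\min(T,P+Q-T)$ to the weight, where
\[T=A+B+1-\iota+u_k-v_k=\tfrac12(P+Q+\eta)-\iota+u_k-v_k.\]
Over the two tests it therefore contributes
\[P+Q-|u_k-v_k+\eta/2|-|u_k-v_k-\eta/2|.\]
This is $P+Q-2$ if $u_k\ne v_k$, and the larger integer $P+Q-\eta$ if $u_k=v_k$. So among binary strings, exactly the balanced ones minimise the total for this group.

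\subsection*{Step 4: Encoding the graph}
Let $x$ be balanced. The test with $(-1,0)$ in cell $k$ and zeros elsewhere gives weight $n+1-2u_k$. The test with $(0,-1)$ in cell $l$ and zeros elsewhere gives weight $n-1+2u_l$.

For $k<l$ define the {\em edge test} $\sigma_{kl}$ as follows. It has $(0,A)$ in cell $k$ and $(S,-B-1)$ in cell $l$. Divide the levels between these cells into consecutive pairs. Put $(S,Q-P-S-1)$ in each pair that is a cell, and $(S,Q-P-S)$ in each other pair. All remaining digits are zero. We claim that
\begin{equation}\label{eq:edgetest}
\wt(\sigma_{kl}+x)=\mathrm{const}+\theta u_ku_l-2u_l,
\end{equation}
where the constant does not depend on the balanced string $x$.

Each cell before $k$ or after $l$ contributes $1$. From cell $k$ to cell $l$ we read $(u_k,A+1-u_k)$, then pairs $(S+y,Q-P-S-y)$ with $y\in\{0,1\}$, and finally $(S+u_l,-B-u_l)$.

After the first pair, (R4) gives labels with
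\[F_0-F_1=2-\tau-\theta u_k\in[-\tau,2-\tau].\]
Under (R2), the digit $S+y$ changes this difference by $2y-\eta$, and the digit $Q-P-S-y$ changes it back. So the difference stays in $[-\tau-\eta,4-\tau-\eta]$. This interval is $[-2,2]$ for even $P$ and $[-1,3]$ for odd $P$, so it lies in $[-P,P]$. Thus (R2) does apply, up to and including the digit $S+u_l$.

Each intermediate pair adds $Q-P$ to both labels. Apply (R3) to the last digit and use $A+B+S+1=Q$. Up to a constant, the weight is
\[\min(Q+2u_l,\ Q+\theta u_k-2u_l)=Q+\theta u_ku_l-2u_l,\]
which proves \eqref{eq:edgetest}.

The third group contains the test $(-1,0)$ in cell $k$ for each vertex $k$. For each edge $kl$ with $k<l$, it also contains two copies of $\sigma_{kl}$ and the test $(0,-1)$ in cell $l$. On balanced strings its total weight is
\[\mathrm{const}+2\theta\sum_{\text{edges }kl}u_ku_l-2\sum_ku_k.\]
If the vertex set contains both ends of an edge, deleting one of them does not increase this total. So the minimum is attained at each maximum independent set, and at no smaller independent set.

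\subsection*{Step 5: Combining the tests}
For binary $x$ we have $\wt(\sigma+x)\le\|\sigma\|+2n$. Repeat the second group $1+\sum(\|\sigma\|+2n)$ times, where the sum is over the third group. Then repeat the first group $1+\sum(\|\sigma\|+2n)$ times, where the sum is over all other tests, with multiplicity. Let $\sigma^1,\dots,\sigma^m$ be the resulting list, which has polynomial size, and put
\[\Phi(x)=\sum_j\wt(\sigma^j+x).\]
Weights are non-negative integers. So by Steps 1 and 3, any string minimising $\Phi$ has the value of a balanced string. By Step 4, the balanced string $x^I$ of $I$ minimises $\Phi$ exactly when $I$ has maximum size.

For balanced $x$, every weight computed above is attained by carries in $\{0,1\}$ that vanish outside $(L,N]$. So \eqref{eq:read}, restricted to such carries, finds in polynomial time a least-norm string for $\sigma^j+x$ supported in $[1,N]$. Let $\alpha^j$ be this string for $x=x^I$.

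The family has norm $\Phi(x^I)>0$, and every translate has norm at least $\min\Phi$. This gives (1). The same construction for a larger independent set gives (2), and Proposition \ref{prop:strings} is proved.

\section{Reduction part two}

We now build a word in which conjugation by a large power of $a$ translates all the strings $\alpha^j$ at once. The main task is to show that there is no other way to shorten it. Put $b=a^d$. For a word $W$ ending in $b$, let $W_R$ denote $W^R$ with the last $b$ deleted.

\begin{prop}\label{prop:word}
Given a nonzero family $\alpha^1,\dots,\alpha^m$ supported in $[1,N]$, in unary, one can compute in polynomial time a word $W$ ending in $b$ such that for all $R\ge1$
\begin{enumerate}
\item if no translate has smaller norm, then $W_R$ is geodesic;
\item if some translate supported in $[1,N]$ has smaller norm, then
\[|W_R|\le\ell(W_R)-R+C\ell(W),\]
where the integer $C\ge1$ depends only on $p,q$.
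\end{enumerate}
\end{prop}

We use a simple case of the gap principle for lacunary polynomials \cite{Lenstra}.

\begin{lem}[Gaps]\label{lem:gap}
Suppose $s(\lambda)=0$ and $s$ vanishes on $g$ consecutive levels. If the part $s'$ of $s$ below these levels has norm less than $Q^g$, then $s'(\lambda)=0$.
\end{lem}

\begin{proof}
Let the levels be $h+1,\dots,h+g$, and put $\rho=\lambda^{-h}s'(\lambda)$. Then $\rho\in\Z[1/Q]$ and $|\rho|<Q^g$. As $s(\lambda)=0$, also $\rho\in\lambda^g\Z[\lambda]\subseteq Q^g\Z[1/P]$. So $\rho$ is an integer multiple of $Q^g$, and must be zero.
\end{proof}

\subsection*{Step 1: The word}
Put
\[K=2\sum_j\|\alpha^j\|,\qquad\Delta=2K\bigl((2q)^{d(K+1)}+1\bigr)+K.\]
Let $g$ be least with $Q^g>2\Delta+2K$. Put $Y=Kg$ and $H=N+2Y+1$, and let $Z$ be least with $P^Z>(3\Delta+2K)\lambda^H$. Then $H$ and $Z$ are $O(N+K^2)$.

Shift all strings up by $Y$ levels. This preserves norms and translates, and the $\alpha^j$ are now supported in $[Y+1,Y+N]$. Define
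\begin{align*}
D(\alpha)&=t^{-1}b^{\alpha_{H-1}}t^{-1}\cdots t^{-1}b^{\alpha_1}t^{-1},&
E&=(t^{-Z}bt^Zb)^{K-1}t^{-Z}bt^Z,\\
V(\alpha)&=D(\alpha)\,E\,D(\alpha)^{-1}\,b,&
W&=V(\alpha^1)\cdots V(\alpha^m).
\end{align*}
We renumber levels so that $W$ starts at level $H$. Thus $V(\alpha)$ descends to level $0$, dips $K$ times to level $-Z$, and climbs back to level $H$.

Call a position of $W_R$ between two $t$-letters {\em turning} if they have opposite signs, and {\em sloping} otherwise. Each turning position has exponent $d$, which is divisible by neither $p$ nor $q$. So $W_R$ is reduced.

\subsection*{Step 2: A smaller translate shortens the word}
Let $(\beta^j)$ be a translate as in (2), and put $\xi=\beta^j(\lambda)-\alpha^j(\lambda)$. Then $P^H\xi\in\Z$. Choose $0\le c<P^{H+Z}$ with $cQ^H\equiv P^H\xi\pmod{P^{H+Z}}$, so that $z=c\lambda^H-\xi$ lies in $P^Z\Z$.

Fix $j$. The polynomial $cX^H+\alpha^j(X)-\beta^j(X)-z$ vanishes at $\lambda$, so it equals $(PX-Q)\sum_{h=1}^H\kappa_hX^{h-1}$ for some integers $\kappa_h$. That is,
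\[c=P\kappa_H,\qquad Q\kappa_{h+1}+\alpha_h^j=\beta_h^j+P\kappa_h\quad(0<h<H),\qquad Q\kappa_1=z.\]
Since $b^{P\kappa}t^{-1}=_Gt^{-1}b^{Q\kappa}$, this gives $b^cD(\alpha^j)=_GD(\beta^j)b^z$. As $P^Z\mid z$, the element $b^z$ commutes with $t^{-Z}bt^Z$, and so with $E$. Hence $b^cV(\alpha^j)b^{-c}=_GV(\beta^j)$.

Let $W'=V(\beta^1)\cdots V(\beta^m)$. Then $W_R=_Gb^{-c}W'_Rb^c$ and $\ell(W')<\ell(W)$. By Lemma \ref{lem:tower}, $|b^c|=O(H+Z)=O(\ell(W))$. This proves (2).

\subsection*{Step 3: A cheap copy of $W$}
For (1), suppose that $W_R$ is not geodesic, and take the run given by Lemma \ref{lem:run}. All exponents and states are multiples of $d$, and so all payments are too. From now on we divide them all by $d$. Define the {\em cost} of a position with payment $\beta$ to be $|b^\beta|/d$.

A sloping position costs $|\beta|$, by Lemma \ref{lem:run}. At a turning position, \eqref{eq:edge} gives $\beta\equiv1$ modulo $P$ or modulo $Q$. So $\beta\ne0$, and the cost is at least $1$ by Lemma \ref{lem:tower}.

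Assign each position after the first to the copy of $W$ containing the preceding $t$-letter. Since $W_R$ is not geodesic, some copy costs less than the sum of the absolute values of its exponents. That sum is $K$ plus the number of its turning positions. We work in this copy from now on. In it,
\begin{itemize}
\item the sloping payments have total absolute value less than $K$;
\item each turning position costs less than $K+1$, so its payment has absolute value at most $(2q)^{d(K+1)}$.
\end{itemize}

\subsection*{Step 4: Exact relations}
Consider the factor $V(\alpha^j)$. Let $\beta^j$ be the string of payments at levels $1,\dots,H-1$ on the way down, and $-\gamma^j$ the string of payments at these levels on the way up. Let $e_j,y_j$ be the states at the start and end of $D(\alpha^j)$. Let $y_j',e_j'$ be the states at the start and end of $D(\alpha^j)^{-1}$.

At level $h$, consider the state multiplied by $\lambda^h$. This quantity is unchanged across a $t$-letter. At a position with exponent $\alpha$ and payment $\beta$ it changes by $(\alpha-\beta)\lambda^h$. Hence
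\begin{equation}\label{eq:pass}
y_j+(\beta^j-\alpha^j)(\lambda)=e_j\lambda^H,\qquad y_j'+(\gamma^j-\alpha^j)(\lambda)=e_j'\lambda^H.
\end{equation}
The word $E$ stays at levels $\le0$ and has fewer than $2K$ turning positions. So by Step 3, any two states at level $0$ in $V(\alpha^j)$ differ by at most $\Delta$. Also $|e_{j+1}-e_j'|\le\Delta$ for $j<m$.

Fewer than $K$ sloping payments are nonzero, so one of the $K$ subwords $t^{-Z}$ of $E$ has zero payment at every interior position. Let $z_j$ be the state at its start. The state at its end is the integer $\lambda^Zz_j$, so $P^Z\mid z_j$.

From \eqref{eq:pass} we obtain
\begin{equation}\label{eq:same}
(y_j-y_j')+(\beta^j-\gamma^j)(\lambda)+(e_j'-e_j)\lambda^H=0.
\end{equation}
For $j<m$, put $\mu_j=(y_j'-z_j)-(y_{j+1}-z_{j+1})$, so that $|\mu_j|\le2\Delta$. We claim that
\begin{equation}\label{eq:next}
\mu_j+(\gamma^j-\alpha^j-\beta^{j+1}+\alpha^{j+1})(\lambda)+(e_{j+1}-e_j')\lambda^H=0.
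\end{equation}
By \eqref{eq:pass} the left side equals $z_{j+1}-z_j$, a multiple of $P^Z$. Its absolute value is at most $(3\Delta+2K)\lambda^H<P^Z$, which proves the claim.

\subsection*{Step 5: Extracting a translate}
Each of $[1,Y]$ and $[Y+N+1,H-1]$ consists of $K$ disjoint intervals of $g$ levels. So each contains such an interval on which all the $\beta^j$ and $\gamma^j$ vanish. Let $\bar\beta^j,\bar\gamma^j$ be the parts of these strings between the two intervals. The $\alpha^j$ lie entirely between them.

The left sides of \eqref{eq:same} and \eqref{eq:next} are values of strings whose parts below level $H$ have norm at most $2\Delta+2K<Q^g$. Applying Lemma \ref{lem:gap} at both intervals gives
\[\bar\beta^j(\lambda)=\bar\gamma^j(\lambda),\qquad(\bar\gamma^j-\alpha^j)(\lambda)=(\bar\beta^{j+1}-\alpha^{j+1})(\lambda).\]
So $(\bar\beta^j)$ and $(\bar\gamma^j)$ are both translates of $(\alpha^j)$. Their norms add up to less than $K$, so one has norm less than $K/2=\sum\|\alpha^j\|$. This proves Proposition \ref{prop:word}.

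\begin{proof}[Proof of Theorem \ref{thm:hard}]
The word problem is solvable in polynomial time. So the bounded geodesic length problem is in NP, as is the problem of deciding that a word is not geodesic. The second is a special case of the first.

It is NP-hard to decide whether a graph has an independent set of size at least $k$ \cite{GJ}. Add an independent set $I$ of $k-1$ new vertices, each joined to all the old ones. The answer is yes if and only if $I$ does not have maximum size in the new graph.

Apply Propositions \ref{prop:strings} and \ref{prop:word}, with $R=(2C\ell(W))^{\lceil1/\delta\rceil}$. The word $W_R$ is computed in polynomial time, and has length $n\le R\ell(W)$. If the answer is no, it is geodesic. If the answer is yes, then
\[n-|W_R|\ge R/2\ge R^{1-\delta}\ell(W)\ge n^{1-\delta}.\qedhere\]
\end{proof}

\section{Other generating sets}\label{sec:gens}

We now allow $p,q$ to have either sign. By the equivalence in \cite{ER}, Theorem \ref{thm:gens} follows from the next two propositions. The first proof reads group elements with a finite automaton. For $BS(1,q)$, the subsets defined by such automata are studied in \cite{CCZ}.

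\begin{prop}
If $p\mid q$, then the bounded geodesic length problem is solvable in polynomial time for every finite generating set $\mathcal S$.
\end{prop}

\begin{proof}
Let the input have length $n$ and let the bound be $k\le n$. Fix a nonempty word in $a^{\pm1},t^{\pm1}$ for each element of $\mathcal S^{\pm1}$. By Proposition \ref{prop:two} and Section \ref{sec:signs}, we can rewrite the input as a word $w$ in $a^{\pm1},t^{\pm1}$ of length $O(n)$ with at most one pinch. Choose $N=O(n)$ with $\ell(vw^{-1})\le N$ whenever $v$ is a product of at most $n$ of the fixed words.

Form an automaton as follows. A path labelled $t^{-N}$ leads from the initial state to a state $o$. Each fixed word labels a loop at $o$, whose first edge has weight $1$. A path labelled $w^{-1}t^N$ leads from $o$ to the final state. All other edges have weight $0$. Call the boundedly many states on the loops {\em inner}. We must decide whether some path from the initial to the final state has weight at most $k$ and a label trivial in $G$. Such a label never rises above level $0$.

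A {\em pattern} is a sequence of paths $\pi_0,\dots,\pi_j$ whose labels each satisfy the hypothesis of Lemma \ref{lem:comm}, and have product $a^z$ in $G$ for some $z$. We call $z$ its {\em value}. Its {\em gaps} are the pairs (end of $\pi_{i-1}$, start of $\pi_i$). Its {\em signature} consists of its first and last states, its value, its total weight and its multiset of gaps.

The {\em basic} patterns are an empty path, a single edge labelled $a^{\pm1}$, and a pair of empty paths. There are three operations.
\begin{enumerate}
\item Concatenate two patterns at a common state. The values add.
\item Fill a gap $(r,r')$ with a pattern from $r$ to $r'$ whose value is a multiple of $p$. The values add, by Lemma \ref{lem:comm}.
\item If $q$ divides the value, extend every $\pi_i$ by an edge $t^{-1}$ at its start and an edge $t$ at its end. The value is divided by $\lambda$.
\end{enumerate}
The signatures that can result depend only on the signatures used.

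Call a signature {\em small} if it has $|z|\le N$, weight at most $k$, and at most $N$ gaps, all but at most two of which are pairs of inner states. There are polynomially many small signatures. In (3) it matters only how many gaps of each type use each pair of edges, so there are polynomially many choices. We can therefore list in polynomial time all signatures derivable from basic ones through small signatures. We answer yes if one of them runs from the initial to the final state with value $0$ and no gaps. Such an answer is correct, since each listed signature belongs to a pattern.

Conversely, suppose a path of the required kind exists, with label $t^{-N}vw^{-1}t^N$. Remove pinches, first from $vw^{-1}$ and then from $t^{-N}t^N$. This matches the $t$-letters in nested pairs. Call a subpath {\em matched} if it contains the partner of each of its $t$-letters.

By induction on length, we derive for each matched subpath $X$ a pattern $\Pi(X)$, obtained from $X$ by deleting disjoint subpaths $tYt^{-1}$ whose end letters are partners. The deleted subpaths represent elements of $\langle a^q\rangle$. So by Lemma \ref{lem:comm}, if $X=_Ga^z$ then $\Pi(X)$ has value congruent to $z$ modulo $q$.

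For an empty path, an edge $a^{\pm1}$, or $tYt^{-1}$ with the ends partners, take a basic pattern. For a product of shorter matched subpaths use (1). For $t^{-1}Xt$ with the ends partners, apply (3) to $\Pi(X)$, using the edges of the given path. This is allowed since $X\in\langle a^q\rangle$. Each deleted $tYt^{-1}$ has now shrunk to $Y\in\langle a^p\rangle$, and we use (2) to fill its gap with $\Pi(Y)$.

At every stage the gaps come from disjoint subpaths $tYt^{-1}$ of $vw^{-1}$. Each of these lies in $v$, or straddles the junction of $v$ and $w^{-1}$, or contains the pinch of $w^{-1}$. So at most two gaps are not inner. The value of a pattern is the sum of $\pm\lambda^h$ over its letters $a^{\pm1}$, where $h\le0$ is the level, so it has absolute value at most $N$. Thus all signatures used are small. The whole path never rises above level $0$, so its pattern has no gaps, and we answer yes.
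\end{proof}

\begin{prop}
For all $p,q$, the bounded geodesic length problem is solvable in polynomial time for $\mathcal S=\{a\}\cup\{a^ita^j:0\le i<|q|,\ 0\le j<|p|\}$.
\end{prop}

\begin{proof}
An {\em interval} in a coset $g\langle a\rangle$ is a set $\{ga^z:z_1\le z\le z_2\}$. Let $\mathcal B_r$ be the ball of radius $r$ for $\mathcal S$. We first show that $\mathcal B_r$ meets each coset in an interval, possibly empty.

The edges of the Cayley graph between $g\langle a\rangle$ and $gt\langle a\rangle$ join, for each $y\in\Z$, every point of the block $\{ga^{qy-i}:0\le i<|q|\}$ to every point of the block $\{gta^{py+j}:0\le j<|p|\}$. The blocks partition the two cosets. So crossing a tree edge takes a nonempty interval to a nonempty interval, and crossing back gives an interval containing the original.

Fix a walk of length at most $r$ in the tree from $\langle a\rangle$ to a given coset. We allow pauses, at which we multiply by $1$ or $a^{\pm1}$. The points reachable from $1$ along this walk form an interval. Deleting a pause or a backtrack can only shrink this interval, so it contains the nonempty interval belonging to the direct path. Hence the union over all walks is an interval, as claimed.

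In particular $\mathcal B_r\cap\langle a\rangle=\{a^z:|z|\le\rho_r\}$, with $\rho_0=0$ and $\rho_1=1$. A closed walk of length at least $2$ either is a product of shorter closed walks, or leaves and returns along one tree edge with a closed walk in between. So for $r\ge2$, the number $\rho_r$ is the largest of
\[\max_{0<i<r}(\rho_i+\rho_{r-i}),\qquad|q|\Bigl\lceil\frac{\rho_{r-2}}{|p|}\Bigr\rceil+|q|-1,\qquad|p|\Bigl\lceil\frac{\rho_{r-2}}{|q|}\Bigr\rceil+|p|-1.\]

Given an input of length $n$, compute a reduced word \eqref{eq:word} for it, with exponents in binary. Let $I_{i,r}$ be the intersection of $\mathcal B_r$ with the coset at position $i$. For $i<k$, let $I_{i,r}^+$ be the set of its neighbours in the next coset. The intervals $I_{0,r}$ are given by $\rho_r$. Cutting a path at its last crossing of the $i$th tree edge gives
\[I_{i,r}=\bigcup_{0\le s<r}I_{i-1,s}^+\cdot\{a^z:|z|\le\rho_{r-1-s}\}\qquad(i\ge1).\]
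All these sets are intervals whose endpoints have $O(n)$ bits, and the endpoints of $I^+$ are found from those of $I$ by rounding to blocks. So we can compute every $I_{i,r}$ with $r\le n$ in polynomial time. The geodesic length of the input is the least $r$ for which it lies in $I_{k,r}$.
\end{proof}

\end{document}
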